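\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath}
\usepackage{hyperref}

\parskip=\smallskipamount

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{Notation}{Notation}
\newtheorem{Remark}{Remark}
\newtheorem{Construction}{Construction}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title[Free convolution powers of classical distributions]{Von Neumann algebras of free convolution powers of classical distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a compactly supported probability measure on $\mf{R}^d$ which has a density, or is a product of non-atomic measures. Its free convolution power $\mu^{\boxplus t}$ is realized by compressing the $d$ coordinates with a free projection. We prove that for $1 < t \leq (d+1)/100$, these $d$ operators generate the compression of every bounded function, and so generate the free group factor $L(\mf{F}_{2t-1})$. Up to the constant, this is the largest range in which they generate all compressions. In particular, in high dimension the sum of two free copies of a classical random vector determines the summands up to the flip. For $t \geq 2$ the same operators satisfy no rational identity.
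\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Nica and Speicher \cite{NS96}, every joint distribution $\mu$ has free convolution powers $\mu^{\boxplus t}$ for all real $t \geq 1$. Anshelevich and Mashburn \cite{AM} realized these powers on a Fock space, simultaneously for all elements of a probability space $(\mc{B}, \phi)$, and studied the resulting von Neumann algebras. The operators attached to \emph{all} $f \in \mc{B}$ generate a corner of the free product $\mc{B} \ast \mf{C}^2$, which for $\mc{B} = L^\infty[0,1]$ is $L(\mf{F}_{2t-1})$. The algebra of the distribution $\mu^{\boxplus t}$ itself uses only the operators attached to a generating tuple of $\mc{B}$. As noted in \cite{AM}, it need not be the whole corner. It was computed there for free projections, and for certain Boolean independent ones.

In this paper we treat commuting variables, which include classically independent ones. Here the coordinates of $\mu^{\boxplus t}$ are not free, so the calculus of free products \cite{Dyk} does not apply to them. Free transport \cite{GS} requires a small perturbation of the semicircular law. We show that for times up to a fixed multiple of the number of variables, the generating tuple already produces the whole corner.

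Call a compactly supported probability measure $\mu$ on $\mf{R}^d$ \emph{admissible} if it is absolutely continuous with respect to a product of $d$ non-atomic probability measures on $\mf{R}$. Let $x_1, \ldots, x_d \in \mc{B} = L^\infty(\mu)$ be the coordinates, and let $q$ be a projection of trace $1/t$ which is free from $\mc{B}$. Put
\[
\mc{A} = \mc{B} \ast W^\ast(q), \qquad \mc{M} = q \mc{A} q, \qquad \mc{N} = W^\ast(q x_1 q, \ldots, q x_d q) \subseteq \mc{M}.
\]
The tuple $(t\, q x_i q)_{i}$ has distribution $\mu^{\boxplus t}$, so $\mc{N}$ is the von Neumann algebra of this distribution.

\begin{Thm}
\label{Thm:Main}
Let $\mu$ be admissible, and $t > 1$.
\begin{enumerate}
\item[(a)] If $t \leq (d+1)/100$, then $\mc{N} = \mc{M}$. In particular, $\mu^{\boxplus t}$ generates $L(\mf{F}_{2t-1})$.
\item[(b)] If $t > d+1$, then $\mc{N} \neq \mc{M}$.
\end{enumerate}
\end{Thm}

No smoothness, symmetry, or concentration of $\mu$ is assumed, and the constants do not depend on $\mu$. By \cite{OAI}, the factor in part (a) is also isomorphic to $L(\mf{F}_2)$; we do not use this. For integer $t$, the theorem is a statement about sums.

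\begin{Cor}
\label{Cor:Sums}
Let $X^{(1)}, \ldots, X^{(k)}$ be free copies of a random vector with an admissible distribution on $\mf{R}^d$, where $d + 1 \geq 100 k$. For every bounded Borel function $f$,
\[
f(X^{(1)}) + \ldots + f(X^{(k)}) \in W^\ast(X^{(1)} + \ldots + X^{(k)}).
\]
For $k = 2$, the algebra on the right is the fixed point algebra of the flip on $\mc{B} \ast \mc{B}$.
\end{Cor}

One might expect this recovery to come from identities which the compressions inherit from the commutativity of the $x_i$. For $t \geq 2$ there are none.

\begin{Thm}
\label{Thm:Field}
If $\mu$ is admissible and $t \geq 2$, then $q x_1 q, \ldots, q x_d q$ generate the free skew field in $d$ variables.
\end{Thm}

The proof of Theorem~\ref{Thm:Main} passes through compound free Poisson operators, and gives a bound on their non-microstates free entropy dimension $\delta^\ast$. Recall that $\delta^\ast \leq \Delta$, where $\Delta$ is the invariant of Connes and Shlyakhtenko \cite{CS}. Mai, Speicher, and Yin \cite{MSY} raised the question whether $\Delta$ can be maximal when $\delta^\ast$ is not. We obtain such tuples, with an arbitrarily large gap.

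\begin{Thm}
\label{Thm:Dimension}
Let $\mu$ be admissible, $t \geq 2$, and $x_0 = 1$. Let $W_0, \ldots, W_d$ be self-adjoint operators with free cumulants $R[W_{i(1)}, \ldots, W_{i(n)}] = t \int x_{i(1)} \cdots x_{i(n)} \, d\mu$. Then
\[
\delta^\ast(W_0, \ldots, W_d) \leq 4 t, \qquad \Delta(W_0, \ldots, W_d) = d + 1.
\]
\end{Thm}

Theorem~\ref{Thm:Main} is related to tensor decomposition. Take about $tn$ independent samples $x^{(l)}$ of $\mu$ and independent standard Gaussian vectors $\gamma_l \in \mf{C}^n$. The operators $W_i$ are the limits of the matrices $\frac{1}{n} \sum_l x_i^{(l)} \gamma_l \gamma_l^\ast$, which are the slices of a sum of $tn$ rank one tensors of format $n \times n \times (d+1)$. Kothari, Moitra, and Wein \cite{KMW} decompose generic tensors with sufficiently many slices up to rank $(2 - \eps) n$, and show that their flattenings cannot pass $2n$. Algorithms for random tensors, such as \cite{MSS}, go much further by using the near orthogonality of the components. In our setting $d$ is fixed and the vectors $x^{(l)}$ are not nearly orthogonal.

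Here is the plan of the proof. Let $r$ be the support of the matrix $[q x_i x_j q]_{i,j=0}^d$, and let $\hat{r} \geq r$ be the support of its conditional expectation onto $\mc{N}$. It suffices to show that $\beta = \Tr (\hat{r} - r)$ is zero. After passing to the Poisson operators and adding semicircular noise, we find two exact equations for the conditional expectation. As the noise is removed, they bound $\beta$ in terms of the product vectors in the range of $\hat{r}$. An isoperimetric inequality bounds these terms by a constant times $\sqrt{t/d}\, \beta$, which forces $\beta = 0$.

Section~\ref{Sec:Background} collects notation and preliminary facts. Section~\ref{Sec:Construction} contains the Fock space construction, the two equations, and the bound on $\beta$. In Section~\ref{Sec:Position} we prove the general position statements and the isoperimetric inequality. The results stated above are proved in Section~\ref{Sec:vN}.

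\section{Background}
\label{Sec:Background}

\subsection{Ranks and projections}

Consider a von Neumann algebra with a faithful normal finite trace $\tau$, not necessarily normalized. On $n \times n$ matrices over it we use the trace $\Tr = \Tr_n \otimes \tau$, with $\Tr_n(1) = n$, and we write $\norm{a}_2^2 = \Tr(a^\ast a)$. The affiliated operators form a $\ast$-algebra. Every rectangular matrix $a$ over this algebra has a partial inverse $a^\dagger$, for which $a a^\dagger$ is the range projection of $a$ and $1 - a^\dagger a$ is its kernel projection. The \emph{rank} of $a$ is $\rk a = \Tr (a a^\dagger) = \Tr(a^\dagger a)$. It is lower semicontinuous in norm. For a square matrix, $\abs{\Tr a} \leq (\rk a)^{1/2} \norm{a}_2$.

\begin{Notation}
For $n \times n$ projections $p, e$ and a subspace $F \subseteq \mf{C}^n$ with orthogonal projection $P_F$, put
\[
p[F] = p \wedge (P_F \otimes 1), \qquad \dim(p / e) = \Tr(p \vee e) - \Tr e.
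\]
\end{Notation}

We have $\dim(p/e) = \Tr p - \Tr (p \wedge e) = \rk((1-e) p)$. This quantity increases with $p$, decreases with $e$, and satisfies
\begin{equation}
\label{Eq:Chain}
\dim((p \vee p') / e) = \dim(p' / e) + \dim(p / (e \vee p')).
\end{equation}

\subsection{Free products and compressions}
\label{Subsec:Free}

We use two standard facts about a tracial free product $\mc{A}_1 \ast \mc{A}_2$. First, for a von Neumann subalgebra $\mc{D} \subseteq \mc{A}_1$, the conditional expectations onto $\mc{D}$ and onto $W^\ast(\mc{D}, \mc{A}_2)$ agree on $\mc{A}_1$. Second, on $L^2(\mc{A}_1 \ast \mc{A}_2)$ let $P$ be the projection onto the constants, and let $\Pi$ be the projection onto the closed span of the reduced words whose last letter is in $\mc{A}_1$. Then, for the left action,
\begin{equation}
\label{Eq:Pi}
\Pi \text{ commutes with } \mc{A}_2, \qquad \Pi + P \text{ commutes with } \mc{A}_1.
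\end{equation}

From now on $\mu$ is admissible with support $K$, and
\[
t > 1, \qquad m = d+1, \qquad \nu = t \mu.
\]
We scale the trace $\tau$ of $\mc{A}$ so that $\tau(q) = 1$. Thus $\tau$ is a state on $\mc{M}$, and on $\mc{B}$ it is integration against $\nu$. By \cite{NS96}, the free cumulants in $\mc{M}$ are
\begin{equation}
\label{Eq:NS}
R[q f_1 q, \ldots, q f_n q] = t^{1-n} R^\mu[f_1, \ldots, f_n], \qquad f_i \in \mc{B}.
\end{equation}
The algebra $\mc{A}$ is a factor \cite{Dyk}. The corner $\mc{M}$ is generated by $q \mc{B} q$, and is isomorphic to $L(\mf{F}_{2t-1})$ by Theorem~3 of \cite{AM} and its proof. The parameter called $t$ in that paper is our $t - 1$.

\subsection{Admissible measures}

By Fubini's theorem, $\mu$ vanishes on every affine hyperplane. The first lemma is the radial isotropic position of Tyler \cite{Tyl} and Forster \cite{For}.

\begin{Lemma}
\label{Lemma:Isotropic}
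There is a basis $v = (v_1, \ldots, v_m)^T$ of the real affine functions on $\mf{R}^d$ such that the unit vector $u = v / \abs{v}$ satisfies $\int u u^T \, d\mu = \frac{1}{m} I$.
\end{Lemma}

\begin{proof}
Let $u_0(x)$ be the unit vector in the direction of $(1, x)$. By compactness, there is $\delta \in (0,1)$ such that $\mu(\abs{\langle \theta, u_0 \rangle} \geq \delta) \geq 1 - \frac{1}{2m}$ for all unit vectors $\theta$. If $G \in SL_m(\mf{R})$, its smallest singular value is at least $\norm{G}^{1-m}$. Therefore
\[
\int \log \abs{G u_0} \, d\mu \geq \left(1 - \frac{1}{2m} - \frac{m-1}{2m}\right) \log \norm{G} + \log \delta = \frac{1}{2} \log \norm{G} + \log \delta.
\]
So the integral attains its minimum at some $G$. Take $v(x) = G (1,x)^T$. Differentiating along $e^{sH} G$ gives $\int u^T H u \, d\mu = 0$ for every symmetric $H$ of trace zero.
\end{proof}

We fix this choice of $v$ and $u$.

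\begin{Lemma}
\label{Lemma:Generic}
Let $A(y) = \sum_{i=1}^m y_i A_i$, where the $A_i$ are matrices over a von Neumann algebra with a faithful normal finite trace. For $\mu$-almost every $x$ and Lebesgue almost every $y \in \mf{C}^m$,
\[
\rk A(v(x)) = \rk A(y) = \sup_{z \in \mf{C}^m} \rk A(z).
\]
\end{Lemma}

\begin{proof}
We first claim that $\rk (B + \lambda C) \geq \rk B$ for all but countably many $\lambda \in \mf{C}$. Put $e = B^\dagger B$. Then $B^\dagger (B + \lambda C) e = e + \lambda B^\dagger C e$. For distinct $\lambda$, the kernels of these operators under $e$ are eigenspaces of $B^\dagger C e$ for distinct eigenvalues. They are linearly independent, so their traces sum to at most $\Tr e$. This proves the claim.

Extend $v$ to an affine map on $\mf{C}^d$, and fix $z \in \mf{C}^d$. Replace the coordinates of $z$, one at a time, by independent samples of non-atomic measures. By the claim, almost surely the rank of $A(v(\cdot))$ does not decrease. So $\rk A(v(x)) \geq \rk A(v(z))$ for $\mu$-almost every $x$. The multiples of the vectors $v(z)$ are dense in $\mf{C}^m$, so by lower semicontinuity a sequence of them approaches the supremum. The argument for $y$ is the same, using complex Gaussian coordinates.
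\end{proof}

In particular, let $p$ be an $m \times m$ projection over an algebra with a tracial state. Then $\Tr p[\mf{C} y] = 1 - \rk((1-p)(y \otimes 1))$ has the same value for almost every $y$, and for $y = v(x)$ with $\mu$-almost every $x$. We call this its \emph{generic value}.

\subsection{The free field and free entropy dimension}

The \emph{inner rank} of a matrix over $\mf{C} \langle z_1, \ldots, z_n \rangle$ is the least $k$ for which it factors as a product of a matrix with $k$ columns and a matrix with $k$ rows. A square matrix is \emph{full} if its inner rank equals its size. A linear matrix $a_0 + \sum_i a_i z_i$ of size $N$ fails to be full exactly when, after scalar changes of bases, it has a $k \times l$ zero block with $k + l > N$; see Section~2 of \cite{MSY}. So fullness depends only on the set of coefficients.

\begin{Thm*}
\

\begin{itemize}
\item \textup{(\cite{MSY}, Theorem 1.1.)} For self-adjoint $Y_1, \ldots, Y_n$ in a tracial von Neumann algebra $\mc{D}$, the following are equivalent: their division closure in the affiliated operators is the free skew field on $Y_1, \ldots, Y_n$; every full linear matrix has zero kernel at $Y$; $\Delta(Y) = n$. The last condition means that $\sum_i [Q_i, Y_i] = 0$ has no non-zero solution in finite rank operators $Q_i$ on $L^2(\mc{D})$.
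\item \textup{(\cite{FR}.)} The inner rank of a linear matrix is at most twice its maximal rank at scalar points.
\end{itemize}
\end{Thm*}

Let $\partial_j$ be the free difference quotients. The conjugate variables of $Y$ \cite{Voi} are the vectors $\xi_j \in L^2(W^\ast(Y))$ with $\tau(\xi_j p) = (\tau \otimes \tau)(\partial_j p)$ for all polynomials $p$ in $Y$. The free Fisher information is $\Phi^\ast(Y) = \sum_j \norm{\xi_j}_2^2$. If $S$ is a standard semicircular $n$-tuple free from $Y$, the definition of $\delta^\ast$ can be written as
\begin{equation}
\label{Eq:delta}
\delta^\ast(Y) = n - \liminf_{\eps \to 0} \frac{1}{\abs{\log \eps}} \int_\eps^1 \Phi^\ast(Y + \sqrt{s}\, S) \, ds.
\end{equation}

\section{Constructions and conditional expectations}
\label{Sec:Construction}

\begin{Notation}
Let $\iota = (q v_1, \ldots, q v_m)^T$, a column over $\mc{A}$, and let $Z = \iota \iota^\ast = [q v_i v_j q] \in M_m(\mc{M})$. Denote by $r$ the support of $Z$, and by $\hat{r}$ the support of $E_{\mc{N}} Z$, where the conditional expectation is applied entrywise. Since $\Tr((1 - \hat{r}) Z) = 0$, we have $r \leq \hat{r}$.
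\end{Notation}

\subsection{The Poisson operators}

\begin{Construction}
\label{Constr:Poisson}
Let $w$ be a free Poisson element of rate $t$, free from $\mc{M}$. It is invertible because $t > 1$. For $f \in \mc{B}$ put
\[
W(f) = w^{1/2} \, q f q \, w^{1/2}.
\]
By traciality, these elements have the same joint moments as the elements $w\, q f q$. Apply the formula for the cumulants of products of free tuples \cite{NS96} and equation~\eqref{Eq:NS}. Since the Kreweras complement $\pi^c$ satisfies $\abs{\pi} + \abs{\pi^c} = n + 1$, we get
\begin{equation}
\label{Eq:Cumulants}
R[W(f_1), \ldots, W(f_n)] = \sum_{\pi \in \mathrm{NC}(n)} t^{\abs{\pi}} t^{\abs{\pi^c} - n} R^\mu_{\pi^c}[f_1, \ldots, f_n] = \nu(f_1 \cdots f_n).
\end{equation}
So $W$ is a compound free Poisson family, and has the usual realization on a full Fock space \cite{GSS}. We take the Fock space over $L^2(\nu) \oplus \mf{C}^m$, with vacuum $\Omega$. There
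\[
W(f) = a^+(f) + a^+(\bar{f})^\ast + a^0(f) + \nu(f),
\]
where $a^+$ is left creation, and $a^0(f)$ acts on the first tensor factor by $f \oplus 0$. Let $\ell_j$ be the left creation operators of the standard basis of $\mf{C}^m$. Then $S_j = \ell_j + \ell_j^\ast$ is a standard semicircular family free from $W$.

Let $\mc{P}$ be the von Neumann algebra generated by all $W(f)$ and $S_j$. The vacuum state $\tau$ is a faithful trace on $\mc{P}$, and the Fock space is $L^2(\mc{P})$. Right multiplication by $W(f)$ or $S_j$ is given by the same formula, acting on the last tensor factor.
\end{Construction}

Since $W(1) = w$, the algebra $\widetilde{\mc{N}} = W^\ast(W(v_1), \ldots, W(v_m))$ equals $W^\ast(\mc{N}, w)$. By Section~\ref{Subsec:Free},
\[
\hat{Z} := E_{\widetilde{\mc{N}}} [W(v_i v_j)] = w^{1/2} (E_{\mc{N}} Z) w^{1/2}.
\]
Let $s$ be the support of $\hat{Z}$. The invertible operator $1 \otimes w^{1/2}$ carries the range of $\hat{r}$ onto the range of $s$, and commutes with each $P_F \otimes 1$. Hence
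\begin{equation}
\label{Eq:Transfer}
\Tr s[F] = \Tr \hat{r}[F] \quad \text{for every subspace } F \subseteq \mf{C}^m.
\end{equation}

\subsection{Two equations}
\label{Subsec:Equations}

This subsection does not use Lemma~\ref{Lemma:Isotropic}, and applies to any basis $v$ of the real affine functions.

\begin{Construction}
\label{Constr:Noise}
Fix $\eps > 0$. Put
\[
Y_j = W(v_j) + \sqrt{\eps}\, S_j, \qquad \mc{N}_\eps = W^\ast(Y_1, \ldots, Y_m).
\]
Let $E_\eps$ be the conditional expectation onto $\mc{N}_\eps$, and put
\[
\hat{W}(f) = E_\eps W(f), \qquad \Sigma = [\hat{W}(v_i v_j)] \in M_m(\mc{N}_\eps).
\]
Write $Y_k^r$ for right multiplication by $Y_k$, and $P_\Omega$ for the vacuum projection. The operator $D_j = \eps^{-1/2} \ell_j^\ast$ satisfies
\[
D_j \Omega = 0, \qquad [D_j, Y_k^r] = \delta_{jk} P_\Omega.
\]
Consequently
\begin{equation}
\label{Eq:D}
D_j (Y_{i(1)} \cdots Y_{i(n)} \Omega) = \sum_{l \,:\, i(l) = j} \tau(Y_{i(1)} \cdots Y_{i(l-1)}) \, Y_{i(l+1)} \cdots Y_{i(n)} \Omega.
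\end{equation}
In particular, $D_j$ preserves $L^2(\mc{N}_\eps)$. We restrict it to this subspace, and let $T_j$ be the adjoint of the restriction. Then
\[
[T_j, Y_k^r] = - \delta_{jk} P_\Omega, \qquad P_\Omega T_j = 0, \qquad T_j \Omega = \eps^{-1/2} E_\eps(S_j) \Omega.
\]
It follows that the operators
\[
\xi_j = T_j + D_j, \qquad g_{ij} = D_i T_j
\]
commute with all $Y_k^r$, and so belong to $\mc{N}_\eps$. By \eqref{Eq:D}, the $\xi_j$ are the conjugate variables of $Y$. Finally, for $x \in K$ put $V(x) = 1 - \sum_j v_j(x) T_j$ and
\begin{equation}
\label{Eq:h}
h(x) = V(x)^\ast V(x) = 1 - \sum_j v_j(x) \xi_j + \sum_{i,j} v_i(x) v_j(x) g_{ij}.
\end{equation}
This is a positive element of the $C^\ast$-algebra $C(K, \mc{N}_\eps)$.
\end{Construction}

The $D_j$ are dual operators in the sense of Voiculescu \cite{Voi}, and a form of the relation $D_j T_j \in \mc{N}_\eps$ appears in the work of Dabrowski \cite{Dab}. For Poisson operators these objects satisfy a closed system. Informally, equation \eqref{Eq:First} below says that $h(x)\, \hat{W}(dx) = \nu(dx)$.

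\begin{Prop}
\label{Prop:Equations}
For every $f \in \mc{B}$,
\begin{equation}
\label{Eq:First}
\hat{W}(f) - \sum_j \xi_j \hat{W}(f v_j) + \sum_{i,j} g_{ij} \hat{W}(f v_i v_j) = \nu(f).
\end{equation}
Moreover, the matrix $g = [g_{ij}]$ is given by
\begin{equation}
\label{Eq:Second}
g = (\Sigma + \eps)^{-1}.
\end{equation}
\end{Prop}

\begin{proof}
We may take $f$ real. Let $p$ be a word in the $Y_j$, and expand $\tau(W(f) p)$ in free cumulants. The partitions in which $W(f)$ is a singleton contribute $\nu(f) \tau(p)$. Group the others according to the second element $Y_j$ of the block of $W(f)$, and write $p = p_1 Y_j p_2$. By \eqref{Eq:Cumulants},
\[
R[W(f), Y_j, Y_k, \ldots] = R[W(f v_j), Y_k, \ldots],
\]
so this group contributes $\tau(p_1)\, \tau(W(f v_j) p_2)$. Comparing with \eqref{Eq:D} and taking adjoints, we obtain
\begin{equation}
\label{Eq:Stein}
\hat{W}(f) \Omega - \sum_j T_j \hat{W}(f v_j) \Omega = \nu(f) \Omega.
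\end{equation}
Write \eqref{Eq:Stein} for $f v_i$, apply $D_i$, sum over $i$, and subtract the result from \eqref{Eq:Stein}. Since $D_i \Omega = 0$ and $\Omega$ is separating, this gives \eqref{Eq:First}.

Next, $Y_i \Omega = E_\eps(Y_i) \Omega = \hat{W}(v_i) \Omega + \eps T_i \Omega$. So \eqref{Eq:Stein} for $f = v_i$ gives
\[
Y_i \Omega = \nu(v_i) \Omega + \sum_j T_j (\Sigma + \eps)_{ji} \Omega.
\]
Applying $D_k$, we get $\delta_{ki} = \sum_j g_{kj} (\Sigma + \eps)_{ji}$.
\end{proof}

\begin{Remark}
The matrix $\Sigma + \eps$ is a one-sided free Stein kernel; compare \cite{FN}. For a single variable with Cauchy transform $G$, one has $\xi = G + \bar{G}$ and $g = \abs{G}^2$ on the support. The two equations then reduce to $\abs{G}^{-2} = \eps + \int v^2 \abs{1 - v G}^{-2} d\nu$, a boundary relation of the kind used by Biane \cite{Bia}.
\end{Remark}

The map $\hat{W}$ is completely positive. So the formulas
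\[
\psi(f \otimes b) = \tau(b\, \hat{W}(f)), \qquad \psi_0(f \otimes b) = \nu(f)\, \tau(b)
\]
define positive functionals of mass $t$ on $C(K) \otimes \mc{N}_\eps = C(K, \mc{N}_\eps)$. Equation \eqref{Eq:First} and its adjoint say that
\begin{equation}
\label{Eq:Central}
\psi(y h) = \psi_0(y) = \psi(h y), \qquad y \in C(K, \mc{N}_\eps).
\end{equation}
In particular, $h$ and all continuous functions of $h$ lie in the centralizer of $\psi$.

\begin{Cor}
\label{Cor:Fisher}
For every $\eps > 0$, we have $\eps\, \Phi^\ast(Y_1, \ldots, Y_m) \geq m - 4t$.
\end{Cor}

\begin{proof}
We have $\Phi^\ast(Y) = \sum_j \norm{T_j \Omega}^2 = \Tr g$. By \eqref{Eq:Second},
\[
\eps \Tr g = m - \Tr(g \Sigma) = m - \psi(v^T g v).
\]
Now $v^T g v = (1 - V)^\ast (1 - V) \leq 2 + 2h$, and $\psi(1) = \psi(h) = t$.
\end{proof}

\subsection{Removing the noise}

We now bound the trace of the support $s$ of $\hat{Z}$. The function $a$ below plays the role of the square root of a conditional density.

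\begin{Prop}
\label{Prop:Key}
Let $\kappa$ be the generic value of $\Tr s[\mf{C} y]$, and let $C = 1 + \sqrt{t/m}$. There is a positive $a \in L^2(\nu; L^2(\mc{P}))$ such that
\begin{enumerate}
\item[(a)] $(1 - s)(u(x) \otimes a(x)) = 0$ for almost every $x$;
\item[(b)] $\int \norm{e\, (u(x) \otimes a(x))}_2^2 \, d\nu(x) \leq C^2 \Tr e$ for every projection $e \in M_m(\mc{P})$;
\item[(c)] $\Tr s \leq t + t \kappa + 2 \int \tau(a(x)) \, d\nu(x)$.
\end{enumerate}
\end{Prop}

\begin{proof}
The objects of Construction~\ref{Constr:Noise} depend on $\eps$, and we let $\eps \to 0$. Since $\mc{N}_\eps \subseteq W^\ast(\widetilde{\mc{N}}, S)$, Section~\ref{Subsec:Free} gives $\Sigma = E_\eps \hat{Z}$. Every polynomial in the $W(v_j)$ is the norm limit of the same polynomial in the $Y_j$. Hence $E_\eps$ tends to the identity pointwise on $L^2(\widetilde{\mc{N}})$, and
\begin{equation}
\label{Eq:Limit}
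\Sigma \to \hat{Z} \quad \text{in } \norm{\cdot}_2, \text{ with uniformly bounded operator norms.}
\end{equation}

\emph{Step 1: domination.} For $c > 0$ put $\chi = c (h + c)^{-1}$. By \eqref{Eq:Central},
\begin{equation}
\label{Eq:chi}
\psi(y \chi) = \psi(y) - \psi_0(y (h+c)^{-1}).
\end{equation}
This is a positive functional of $y$, because $\chi$ is a positive element of the centralizer. Therefore the map $f \mapsto \hat{W}(f) - \int f (h+c)^{-1} d\nu$ is positive on $C(K)$, and hence completely positive. That is, for every continuous $F : K \to M_m(\mf{C})_+$,
\begin{equation}
\label{Eq:Domination}
\int F \otimes (h + c)^{-1} \, d\nu \leq (\id \otimes \hat{W})(F).
\end{equation}

\emph{Step 2: the function $a$.} Put $a_\eps = (h + \eps)^{-1/2}$. By \eqref{Eq:Domination}, $\int \tau(a_\eps^2) \, d\nu \leq t$. From now on $\eps \to 0$ along a sequence for which $a_\eps$ converges weakly in $L^2(\nu; L^2(\mc{P}))$. Call the limit $a$. By \eqref{Eq:Domination} with $F = v v^T$, and by \eqref{Eq:Limit},
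\[
\int \norm{(1-s)(v \otimes a_\eps)}_2^2 \, d\nu \leq \Tr((1-s) \Sigma) \to 0.
\]
This proves (a).

For (b), take $F = u u^T$. It is projection-valued, and $\int F \, d\nu = \frac{t}{m} I$ by Lemma~\ref{Lemma:Isotropic}. Thus $[a^+(F_{ij})]$ has norm $\sqrt{t/m}$, while $[a^0(F_{ij})]$ has norm at most $1$. So
\[
\norm{(\id \otimes W)(F)} \leq 2 \sqrt{t/m} + 1 + t/m = C^2.
\]
By \eqref{Eq:Domination}, the inequality in (b) holds for each $a_\eps$. It passes to the weak limit.

For fixed $c$ we have $\chi^2 \leq c (h+c)^{-1}$, so the argument for (a) also applies to $\chi$. Any weak limit point $b$ of $\chi$ therefore satisfies $0 \leq b(x) \leq 1$ and $(1-s)(v(x) \otimes b(x)) = 0$ almost everywhere. Then $b(x)$ is supported in the kernel of $(1-s)(v(x) \otimes 1)$, which has trace $\kappa$. Hence
\begin{equation}
\label{Eq:kappa}
\limsup_{\eps \to 0} \psi_0(\chi) \leq t \kappa.
\end{equation}

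\emph{Step 3: an upper bound.} We estimate $I = \psi(v^T g v\, \chi)$ in two ways. By \eqref{Eq:h},
\[
v^T g v = 1 + h + y, \qquad y = \sum_j v_j \xi_j - 2 = -(V + V^\ast).
\]
For every $\lambda > 0$ we have $y \leq \lambda + h / \lambda$. Given $\delta > 0$, choose a finite continuous partition of unity $\phi_k$ on the spectrum of $h$, and numbers $\lambda_k > 0$, such that $\lambda_k + \sigma / \lambda_k \leq 2 \sqrt{\sigma} + \delta$ for $\sigma$ in the support of $\phi_k$. Each $\chi\, \phi_k(h)$ is a positive element of the centralizer, so
\[
\psi(y \chi) \leq \sum_k \psi\bigl((\lambda_k + h/\lambda_k)\, \chi\, \phi_k(h)\bigr) \leq 2 \psi(h^{1/2}) + \delta t.
\]
Let $\delta \to 0$, and use $h^{1/2} \leq a_\eps h + \sqrt{\eps}$ together with \eqref{Eq:Central}. We obtain
\begin{equation}
\label{Eq:Upper}
I \leq t + \psi_0(\chi) + 2 \psi_0(a_\eps) + 2 t \sqrt{\eps}.
\end{equation}

\emph{Step 4: a lower bound.} Put $B = \eps + \int v v^T \otimes (h+c)^{-1} d\nu$. By \eqref{Eq:chi} and \eqref{Eq:Second},
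\[
I = \Tr(g \Sigma) - \Tr(g (B - \eps)) = m - \Tr(g B).
\]
By \eqref{Eq:Domination}, $B \leq \Sigma + \eps = g^{-1}$. Also $B \leq \eta$ for small $\eps$, where $\eta = \frac{2}{c} \int \abs{v}^2 d\nu$. Use the first bound on the spectral subspace $\Sigma \leq \eta$, and the second on its complement. With $\theta_\eta(\sigma) = \min(1, \eta/\sigma)$ and $\theta_\eta(0) = 1$, this gives
\begin{equation}
\label{Eq:Lower}
I \geq m - \Tr \theta_\eta(\Sigma).
\end{equation}
Combine \eqref{Eq:Upper} and \eqref{Eq:Lower}, and let $\eps \to 0$. By \eqref{Eq:Limit} and \eqref{Eq:kappa},
\[
m - \Tr \theta_\eta(\hat{Z}) \leq t + t \kappa + 2 \int \tau(a(x)) \, d\nu(x).
\]
As $c \to \infty$ we have $\eta \to 0$, and the left-hand side tends to $\Tr s$.
\end{proof}

\section{Projections in general position}
\label{Sec:Position}

\subsection{Free projections}

The next lemma is close to the description of atoms of operator-valued free convolutions in \cite{BBL}. We give a direct proof using the projection $\Pi$, in the manner of \cite{Lin} and \cite{MSY}.

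\begin{Lemma}
\label{Lemma:Transversal}
Let $p_1 \in M_n(\mc{B})$ and $p_2 \in M_n(W^\ast(q))$ be projections, and let $p = p_1 \wedge p_2$. Let $E \subseteq \mf{C}^n$ be the range of $(\id \otimes \tau)(p)$. Then
\[
\Tr p = \Tr p_1[E] + \Tr p_2[E] - t \dim E.
\]
\end{Lemma}

\begin{proof}
We have $p \leq P_E \otimes 1$, so $p = p_1[E] \wedge p_2[E]$. We may therefore assume that $E = \mf{C}^n$. Put $p' = 1 - p_1 \vee p_2$, and apply \eqref{Eq:Pi} with $\mc{A}_1 = \mc{B}$ and $\mc{A}_2 = W^\ast(q)$. Then $p' \Pi p = p' p_2 \Pi p = 0$, and in the same way $p' (\Pi + P) p = 0$. Hence $P p' P p P = 0$, which means that
\[
(\id \otimes \tau)(p') \cdot (\id \otimes \tau)(p) = 0.
\]
The second factor is invertible, so $p' = 0$. Thus $\Tr (p_1 \vee p_2) = t n$, and the formula follows.
\end{proof}

\begin{Cor}
\label{Cor:Injective}
Suppose that $2t \leq m$.
\begin{enumerate}
\item[(a)] The column $\iota$ is injective, and $\Tr r = t$. If $F \subseteq \mf{C}^m$ has codimension at least $t$, then $r[F] = 0$.
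\item[(b)] If $\zeta_1, \ldots, \zeta_m$ are affiliated with $\mc{A}$ and $q (v_i \zeta_j - v_j \zeta_i) = 0$ for all $i, j$, then $v_i \zeta_j = v_j \zeta_i$ for all $i,j$.
\end{enumerate}
\end{Cor}

\begin{proof}
Regard a projection $p_1 \in M_n(\mc{B})$ as a field of subspaces $p_1(x)$, and take $p_2 = I \otimes (1-q)$. Then $\Tr p_2[E] = (t-1) \dim E$. By Lemma~\ref{Lemma:Transversal}, $q$ is injective on the range of $p_1$ provided that
\begin{equation}
\label{Eq:Hall}
t \int \dim (p_1(x) \cap E) \, d\mu(x) \leq \dim E \quad \text{for all } E \subseteq \mf{C}^n.
\end{equation}

For (a), let $p_1(x)$ be the line spanned by $P_{F^\perp} v(x)$, a vector which is almost everywhere non-zero. The integral in \eqref{Eq:Hall} vanishes unless $E \supseteq F^\perp$, and in that case $\dim E \geq t$. So $(P_{F^\perp} \otimes 1) \iota$ is injective, and has rank $\tau(1) = t$. The case $F = 0$ gives $\Tr r = t$. In general, $\Tr r[F] = \Tr r - \rk((P_{F^\perp} \otimes 1) r) = 0$.

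For (b), let $p_1(x) = v(x) \wedge \mf{C}^m \subseteq \bigwedge^2 \mf{C}^m$. Let $Q_y$ be the projection onto $y \wedge \mf{C}^m$, a subspace of dimension $m-1$. By Lemma~\ref{Lemma:Generic}, applied to the map $z \mapsto P_{E^\perp}(y \wedge z)$, the integral in \eqref{Eq:Hall} equals the average of $\dim((y \wedge \mf{C}^m) \cap E)$ over the unit sphere. This is at most the average of $\Tr(Q_y P_E)$. By Schur's lemma the average of $Q_y$ is the scalar $(m-1) / \binom{m}{2} = 2/m$. So \eqref{Eq:Hall} holds.
\end{proof}

\subsection{An isoperimetric inequality}

It remains to control the integral in Proposition~\ref{Prop:Key}(c). The Cauchy--Schwarz inequality bounds it by a multiple of $\sqrt{\kappa}$, but we need a bound which is linear in $\Tr \hat{r} - \Tr r$. We obtain one by exhausting the product vectors in $s$ with random subspaces. The estimate is in the spirit of the Loomis--Whitney inequality, and uses no freeness.

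\begin{Prop}
\label{Prop:Isoperimetric}
Let $k \geq 1$ be an integer with $m' = m - 5k > 0$. Let $s \in M_m(\mc{P})$ be a projection with $\Tr s[F] \leq \beta$ for every subspace $F$ of codimension $k$. Let $\kappa$ be the generic value of $\Tr s[\mf{C} y]$, and let $a$ satisfy conditions \textup{(a)} and \textup{(b)} of Proposition~\ref{Prop:Key}. Then
\[
\kappa \leq \frac{\beta}{m'}, \qquad \abs{\int \tau(a(x)) \, d\nu(x)} \leq 4 C \beta \sqrt{\frac{t}{m'}}.
\]
\end{Prop}

\begin{proof}
A random subspace will mean one with the unitarily invariant distribution. All the traces below are Borel functions of the subspaces involved. Let $F_1, F_2, \ldots$ be independent random subspaces of codimension $k$, and put
\[
e_0 = 0, \qquad e_n = s[F_1] \vee \ldots \vee s[F_n].
\]
Then $e_n \leq s$ and $\Tr(e_{n+1} - e_n) \leq \beta$. For $1 \leq b \leq 5$, let $H_b$ be a random subspace of codimension $bk$, independent of the $F_j$, and put
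\[
c(n, b) = \mf{E} \dim (s[H_b] / e_n).
\]
This decreases with $n$. By \eqref{Eq:Chain} and monotonicity, any three projections satisfy
\[
\dim(p / e) \geq \dim((p \wedge p') / e) + \dim(p / (e \vee p')).
\]
Take $p = s[H_b]$, $p' = s[F_{n+1}]$, and $e = e_n$, with $b \leq 4$. Then $p \wedge p' = s[H_b \cap F_{n+1}]$, and $H_b \cap F_{n+1}$ is a random subspace of codimension $(b+1) k$, independent of $e_n$. So $c(n, b) \geq c(n, b+1) + c(n+1, b)$, and hence $c(n,b) \geq \sum_{j \geq n} c(j, b+1)$. Using this four times,
\begin{equation}
\label{Eq:Decay}
\beta \geq c(0,1) \geq \sum_{0 \leq j_1 \leq j_2 \leq j_3 \leq j_4 \leq n} c(j_4, 5) \geq \binom{n+4}{4} c(n, 5).
\end{equation}

Let $\kappa_n$ be the generic value of
\[
\dim(s[\mf{C} y] / e_n) = \Tr s[\mf{C} y] - \Tr e_n[\mf{C} y].
\]
It is a function of $F_1, \ldots, F_n$, and $\kappa_0 = \kappa$. Realize $H_5$ as the span of independent random lines $L_1, \ldots, L_{m'}$. By \eqref{Eq:Chain},
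\[
\dim(s[H_5] / e_n) \geq \sum_{l=1}^{m'} \dim \bigl( s[L_l] \,/\, (e_n \vee s[L_1 + \ldots + L_{l-1}]) \bigr).
\]
For $n = 0$ each term is almost surely $\kappa$, since the lines are linearly independent. So $\kappa \leq \beta / m'$. For general $n$, the subspace $L_1 + \ldots + L_{l-1}$ can be enlarged to a random subspace of codimension $k$ which is independent of $L_l$ and $e_n$. So each term has expectation at least $\mf{E} \kappa_{n+1}$. By \eqref{Eq:Decay},
\[
\mf{E} \kappa_{n+1} \leq \frac{\beta}{m'} \binom{n+4}{4}^{-1}.
\]
Now $24 \binom{n+4}{4} \geq (n+1)^2 (n+4)^2$ and $\sum_{n \geq 0} \frac{1}{(n+1)(n+4)} = \frac{11}{18}$. Therefore
\begin{equation}
\label{Eq:Sum}
\sum_{n \geq 0} \mf{E} \sqrt{\kappa_n} \leq \sqrt{\frac{\beta}{m'}} \left( 1 + \frac{11 \sqrt{24}}{18} \right) \leq 4 \sqrt{\frac{\beta}{m'}}.
\end{equation}

Fix the $F_j$, and put $A(x) = u(x) u(x)^T \otimes a(x)$. Then $\Tr A(x) = \tau(a(x))$. By condition (a), the range projection of $A(x)$ is under $s[\mf{C} v(x)]$. So for any projection $e \leq 1 - e_n$, the rank of $e A(x)$ is at most $\kappa_n$ for almost every $x$. By the Cauchy--Schwarz inequality and condition (b),
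\[
\int \abs{\Tr(e A(x))} \, d\nu \leq \sqrt{\kappa_n} \int \norm{e A(x)}_2 \, d\nu \leq C \sqrt{\kappa_n \, t \Tr e}.
\]
Apply this to $e_{n+1} - e_n$ for $n < N$, and to $1 - e_N$. We get
\[
\abs{\int \tau(a(x)) \, d\nu} \leq C \sqrt{t \beta} \sum_{n < N} \sqrt{\kappa_n} + C \sqrt{t m \kappa_N}.
\]
Take expectations, let $N \to \infty$, and use \eqref{Eq:Sum}.
\end{proof}

\section{von Neumann algebras}
\label{Sec:vN}

First we show that the projection $r$, together with $\mc{N}$, determines the whole corner. The argument is an operator version of the linear algebra used to find the rank one matrices in a subspace; see \cite{DL}.

\begin{Prop}
\label{Prop:Prolongation}
If $2t \leq m$ and $r \in M_m(\mc{N})$, then $\mc{N} = \mc{M}$.
\end{Prop}

\begin{proof}
Let $\mc{U}$ be the algebra of operators affiliated with $\mc{A}$. By Corollary~\ref{Cor:Injective}(a), $\iota^\dagger \iota = 1$, and by definition $\iota \iota^\dagger = r$. Consider the following linear system for $\omega = (\omega_{ij}) \in (q \mc{U})^{m^2}$:
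\[
\omega_{ij} = \omega_{ji}, \qquad \sum_k r_{ik}\, \omega_{kj} = \omega_{ij}.
\]
The second equation says that $\omega_{ij} = q v_i \zeta_j$ for some $\zeta_j \in \mc{U}$. By Corollary~\ref{Cor:Injective}(b), the first then says that $v_i \zeta_j = v_j \zeta_i$. In that case $\zeta_j = v_j \zeta$, where $\zeta = \abs{v}^{-2} \sum_i v_i \zeta_i$. So the set of solutions is $\iota_2\, \mc{U}$, where $\iota_2$ is the column with the $m^2$ entries $q v_i v_j$. The coefficients of the system lie in $\mc{N}$. Hence the projection $\iota_2 \iota_2^\dagger$ onto its solutions has entries in $\mc{N}$.

For fixed $j$, the rows $(i,j)$ of this projection form the matrix $\iota v_j \iota_2^\dagger$. Taking linear combinations, $b_f = \iota f \iota_2^\dagger$ has entries in $\mc{N}$ for every affine function $f$. Write $b$ for the matrix corresponding to $f = 1$. Since $\iota_2$ is injective, $b \iota_2 = \iota$. So $b b^\dagger \iota = \iota$, and multiplying by $\iota^\dagger$ gives $\iota_2^\dagger b^\dagger \iota = 1$. Thus
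\[
b_f b^\dagger \iota = \iota f.
\]
For affine functions $f_1, \ldots, f_n$ it follows that
\[
\iota f_1 \cdots f_n q = (b_{f_1} b^\dagger) \cdots (b_{f_n} b^\dagger)\, \iota q.
\]
The column $\iota q$ has entries in $\mc{N}$. So the entries of the left-hand side are affiliated with $\mc{N}$, and being bounded they belong to $\mc{N}$. Since $1$ is a linear combination of the $v_i$, we conclude that $q f q \in \mc{N}$ for every polynomial $f$. Polynomials are weak-$\ast$ dense in $\mc{B}$, and $q \mc{B} q$ generates $\mc{M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
(a) Here $m \geq 100 t$. By Corollary~\ref{Cor:Injective}(a), $\Tr r = t$. Put $\beta = \Tr \hat{r} - t \geq 0$ and $k = \lceil t \rceil \leq 2t$. If $F$ has codimension $k$, then $\hat{r}[F] \wedge r = r[F] = 0$. Both projections lie under $\hat{r}$, so $\Tr \hat{r}[F] \leq \beta$. By \eqref{Eq:Transfer},
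\[
\Tr s = t + \beta, \qquad \Tr s[F] \leq \beta.
\]
We have $m' = m - 5k \geq 90 t$ and $C \leq 1.1$. So Propositions~\ref{Prop:Key} and \ref{Prop:Isoperimetric} give
\[
\beta \leq t \kappa + 2 \int \tau(a(x)) \, d\nu \leq \left( \frac{1}{90} + \frac{8.8}{\sqrt{90}} \right) \beta \leq 0.94\, \beta.
\]
Hence $\beta = 0$, that is, $r = \hat{r} \in M_m(\mc{N})$. Now apply Proposition~\ref{Prop:Prolongation}.

(b) The column $\iota$ has rank at most $m < t$, so its kernel projection $p \in \mc{A}$ is non-zero. We have $q f p = 0$ for affine $f$, and in particular $q p = 0$. On $L^2(\mc{A})$ define $\Theta \zeta = (\Pi \zeta) p$, with $\Pi$ as in Lemma~\ref{Lemma:Transversal}. By \eqref{Eq:Pi}, $[\Pi, q f q] = q (f P - P f) q$ for $f \in \mc{B}$. Since $q p = 0$,
\[
[\Theta, q f q]\, \zeta = t^{-1} \tau(q \zeta) \, q f p.
\]
So $\Theta$ commutes with $\mc{N}$. If $\mc{N} = \mc{M}$, it follows that $q f p = 0$ for all $f \in \mc{B}$. Then the supremum of the projections $f p f^\ast$, over unitary $f \in \mc{B}$, is non-zero, lies under $1 - q$, and commutes with $\mc{B}$. It is a non-trivial central projection of the factor $\mc{A}$, which is impossible.
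\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Sums}]
The case $k = 1$ is trivial, so take $t = k \geq 2$. By \eqref{Eq:NS}, the families $\sum_j f(X^{(j)})$ and $k\, q f q$, indexed by $f \in \mc{B}$, have the same joint distribution. The first assertion therefore follows from Theorem~\ref{Thm:Main}(a).

For $k = 2$, the symmetry $\sigma = 2q - 1$ has trace zero. The algebras $\mc{B}$ and $\sigma \mc{B} \sigma$ are free, and $\mc{A}$ is the crossed product of $\mc{B} \ast \sigma \mc{B} \sigma$ by the flip. The map $b \mapsto b q$ is an isomorphism from the fixed point algebra onto $\mc{M}$. It sends $x_i + \sigma x_i \sigma$ to $2 q x_i q$, and these elements generate $\mc{M}$.
\end{proof}

Next we turn to rational identities.

\begin{proof}[Proof of Theorem~\ref{Thm:Field}]
Let $L$ be a full linear matrix of size $n$. Its value at $(q x_i q)_i$ is $q L(x) q$. Let $p_1 \in M_{2n}(\mc{B})$ be the projection onto the graph of $L(x)$, and let $p_2 = (I \otimes q) \oplus (I \otimes (1-q))$. A vector $\zeta = q \zeta$ with $q L(x) \zeta = 0$ gives the vector $(\zeta, L(x) \zeta)$ in the range of $p = p_1 \wedge p_2$. So it suffices to show that $p = 0$.

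The off-diagonal blocks of $p$ have entries in $q \mc{A} (1-q)$ or its adjoint, and these have trace zero. So the subspace in Lemma~\ref{Lemma:Transversal} has the form $E_1 \oplus E_2$. Let $L' = P_{E_2^\perp} L|_{E_1}$, and let $\rho$ be its maximal rank at scalar points. By Lemma~\ref{Lemma:Generic}, $L'(x)$ has rank $\rho$ almost everywhere. Hence
\[
\Tr p_1[E_1 \oplus E_2] = t (\dim E_1 - \rho), \qquad \Tr p_2[E_1 \oplus E_2] = \dim E_1 + (t-1) \dim E_2,
\]
and Lemma~\ref{Lemma:Transversal} gives
\[
\Tr p = \dim E_1 - \dim E_2 - t \rho.
\]
After changes of bases, $L'$ is obtained from $L$ by deleting $n - \dim E_1$ columns and $\dim E_2$ rows. So its inner rank is at least $\dim E_1 - \dim E_2$. By the theorem of Fortin and Reutenauer, this inner rank is at most $2 \rho \leq t \rho$. Thus $\Tr p \leq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Dimension}]
We may take $W_i = W(x_i)$. Corollary~\ref{Cor:Fisher}, applied to the basis $x_0, \ldots, x_d$, and equation~\eqref{Eq:delta} give $\delta^\ast \leq 4t$.

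We claim that $\Delta(w^{-1}, q x_1 q, \ldots, q x_d q) = d+1$. Suppose that finite rank operators $Q_0, \ldots, Q_d$ on $L^2(\mc{M} \ast W^\ast(w))$ satisfy
\[
Q := [Q_0, w^{-1}] = - \sum_{i=1}^d [Q_i, q x_i q].
\]
The operator trace of $Q \Theta$ vanishes for every bounded $\Theta$ which commutes with $w$, and for every one which commutes with $\mc{M}$. By \eqref{Eq:Pi} it vanishes for $\Theta = \Theta_1 P \Theta_2$, where $\Theta_1, \Theta_2$ are arbitrary right multiplications. Hence $Q = 0$. Then $Q_0 = 0$, since $w$ has no eigenvalues, and the remaining $Q_i$ vanish by Theorem~\ref{Thm:Field}. This proves the claim.

Finally, let $a + \sum_{i=0}^d a_i z_i$ be a full linear matrix. Then
\[
w^{-1/2} \Bigl( a \otimes 1 + \sum_{i=0}^d a_i \otimes W_i \Bigr) w^{-1/2} = a \otimes w^{-1} + a_0 \otimes 1 + \sum_{i=1}^d a_i \otimes q x_i q.
\]
The right-hand side is the value of a linear matrix with the same set of coefficients, which is therefore full. By the claim its kernel is zero. So $\Delta(W_0, \ldots, W_d) = d+1$.
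\end{proof}

\begin{Remark}
The constant $100$ has not been optimized. We do not determine whether $\mc{N} = \mc{M}$ for $(d+1)/100 < t \leq d+1$, nor the isomorphism class of $\mc{N}$ when it is a proper subalgebra.
\end{Remark}

\end{document}
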